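\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}[prop]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[prop]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of wave splitting for Maxwell's equations\\
in anisotropic heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
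Jonsson proved that the transverse form of Maxwell's equations, in a
smooth lossless anisotropic heterogeneous medium, can be split into
down- and up-going parts. We give a short proof of this theorem. An
explicit Fourier multiplier, the square root of the admittance of
empty space, turns the degenerate second-order system's matrix into a
first-order operator that is coercive after its two block rows are
exchanged. This one estimate yields the spectral gap, the
pseudodifferential character of the splitting matrix, and the
invertibility of its off-diagonal blocks. The decomposition and the
impedance solutions of the operator Riccati equation then follow by
algebra.
\end{abstract}

\section{Introduction}

Wave splitting separates a field into two constituents that travel in
opposite directions along a chosen axis. It is the starting point for
one-way wave equations and for the Bremmer series \cite{deHoop}. One
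writes the field equations as $(\partial_3+\cA)F=0$ and seeks an
operator $\cL$ that brings the system's matrix $\cA$ to block diagonal
form. Jonsson \cite{J} showed that such an $\cL$ exists for Maxwell's
equations with smooth, self-adjoint, positive definite permittivity
and permeability. He built it from the \emph{splitting matrix}, an
integral of the resolvent of $\cA$ along a vertical line.

The difficulty is that $\cA$ has second order in the transverse
variables, with a degenerate top-order part that is singular in the
Laplace parameter. The proof in \cite{J} handles this through a lower
bound for a $4\times4$ determinant, a case analysis of its roots, and
an induction that tracks cancellations in every term of a parametrix.

In the present paper these steps are replaced by a change of unknown,
$f=TF$. The multiplier $T$ is explicit, does not depend on the medium,
and preserves the vertical power flux. The operator $T\cA T^{-1}$ has
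order one and satisfies a coercive estimate, from which everything
else is derived. The outside tools are the Lax--Milgram lemma, the
basic pseudodifferential calculus, and the commutator criterion of
Beals \cite{Beals}. No result of \cite{J} is used.

The overall scheme, with a splitting matrix and its generalized
eigenvectors, is that of \cite{J}, which extends work on stratified
media \cite{deHon} and on acoustics \cite{JdH}. For matrices it is the
sign function method \cite{Roberts}. The use of an indefinite inner
product to show that spectral subspaces are graphs comes from the
theory of block operator matrices \cite{LT,LRR,TW}. The norm
$\|TF\|_{L^2}$ is the usual norm for tangential traces of
$H(\mathrm{curl})$ \cite{Cessenat}, and $T$ is a flux normalization of
the kind used in one-way theory \cite{deHoop}. Spectral projections for
waveguides with bounded cross section and non-smooth coefficients are
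constructed in \cite{NR}, using deep quadratic estimates that are not
needed here. Our contribution is the observation that $T$ reduces the
anisotropic problem to a coercive first-order one, and the proof that
results.

The argument is arranged in three propositions, parallel to those of
\cite{J}. The problem is formulated in \S\ref{sec:form}. In
\S\ref{sec:A} we introduce $T$ and treat the resolvent, and in
\S\ref{sec:B} the splitting matrix. The main theorem is
Proposition~\ref{prop:dec} in \S\ref{sec:dec}. A general lemma on
inverses is proved in the appendix.

\section{Directional wave-field decomposition}\label{sec:form}

\subsection{The two-way equations}

In normalized units and in the time-Laplace domain, Maxwell's equations
are
\[
  s\mu H+\nabla\times E=0,\qquad -s\epsilon E+\nabla\times H=0,
  \qquad \re s>0 .
\]
Sources only add a right-hand side and play no part in the splitting.
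As in \cite{J}, the depth $x_3$ is a fixed parameter, and operators act
in the transverse variable $x=(x_1,x_2)\in\RR^2$. The $3\times3$
matrices $\epsilon,\mu$ are self-adjoint, uniformly positive definite,
and smooth, by which we mean that they and all their $x$-derivatives
are bounded.

Put $F=(\tilde E,\tilde H)$, with $\tilde E=(E_1,-E_2)^T$ and
$\tilde H=(H_2,H_1)^T$, and
\[
  d_1=(\partial_2,\partial_1),\quad d_2=(\partial_1,-\partial_2),\quad
  e=\frac1{\epsilon_{33}}\begin{pmatrix}\epsilon_{13}\\-\epsilon_{23}\end{pmatrix},
  \quad
  h=\frac1{\mu_{33}}\begin{pmatrix}\mu_{23}\\ \mu_{13}\end{pmatrix}.
\]
The two vertical equations read
\[
  E_3=-e^*\tilde E+(s\epsilon_{33})^{-1}d_2\tilde H,\qquad
  H_3=-h^*\tilde H+(s\mu_{33})^{-1}d_1\tilde E .
\]
Substitution in the other four gives $(\partial_3+\cA)F=0$, where
\begin{equation}\label{eq:A}
  \cA=\begin{pmatrix}
   h\,d_1-d_2^*e^* & s\nu'+s^{-1}d_2^*\epsilon_{33}^{-1}d_2\\[2pt]
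   s\varepsilon'+s^{-1}d_1^*\mu_{33}^{-1}d_1 & e\,d_2-d_1^*h^*
  \end{pmatrix}
\end{equation}
is the system's matrix of \cite[\S2.1]{J}. Here
\[
  \varepsilon'=\begin{pmatrix}\varepsilon_{11}&-\varepsilon_{12}\\
     -\varepsilon_{21}&\varepsilon_{22}\end{pmatrix},\qquad
  \nu'=\begin{pmatrix}\nu_{22}&\nu_{21}\\ \nu_{12}&\nu_{11}\end{pmatrix}
\]
are formed from the Schur complements
$\varepsilon_{\alpha\beta}=\epsilon_{\alpha\beta}
-\epsilon_{\alpha3}\epsilon_{33}^{-1}\epsilon_{3\beta}$ and
$\nu_{\alpha\beta}=\mu_{\alpha\beta}-\mu_{\alpha3}\mu_{33}^{-1}\mu_{3\beta}$.
They are uniformly positive definite. Let $\hat\epsilon_1,\hat\mu_1>0$
be lower bounds for them, and put
$c_*=(\hat\epsilon_1\hat\mu_1)^{1/2}$.

Let $K=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, so
that $(KF,F)=2\re\int(E\times\bar H)_3\dd x$ is the vertical power
flux. With $d=\diag(d_1,d_2)$, formula \eqref{eq:A} becomes
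\begin{equation}\label{eq:KA}
  K\cA=s\,m_0+(m_1d-d^*m_1^*)+s^{-1}d^*m_2\,d ,
\end{equation}
where
\[
  m_0=\diag(\varepsilon',\nu'),\qquad
  m_1=\begin{pmatrix}0&e\\h&0\end{pmatrix},\qquad
  m_2=\diag(\mu_{33}^{-1},\epsilon_{33}^{-1}).
\]
The matrices $m_0$ and $m_2$ are uniformly positive definite. Since
$2c_*|y||z|\le\hat\epsilon_1|y|^2+\hat\mu_1|z|^2$, we also have
\begin{equation}\label{eq:mK}
  \pm c_*K\le m_0 .
\end{equation}

\subsection{Preliminaries}

Fix $\rho_0>0$, $\theta\in(0,\pi/2)$ and $\delta\in(0,1)$. The
parameters $(s,\lambda)$ range over
\[
  \Omega=\{(s,\lambda):\ |s|\ge\rho_0,\ |\arg s|\le\theta,\
  |\re\lambda|\le\delta c_*\re s\}.
\]
Every pair with $\re s>0$ and $|\re\lambda|<c_*\re s$ lies in such a
set. Positive constants $c,C$, and the word ``uniformly'', refer to all
of $\Omega$. Write
\[
  \rho=|s|,\qquad \kappa=(\rho^2+|\xi|^2)^{1/2},\qquad
  \Lambda=\kappa(D),\qquad D=-\iu\partial_x .
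\]
The Sobolev space $\HH^q$, $q\in\RR$, of vector functions on $\RR^2$ is
given the norm $\|f\|_q=\|\Lambda^qf\|_{L^2}$, and
$\HH^\infty=\bigcap_q\HH^q$.

A matrix symbol $p(x,\xi;s,\lambda)$ belongs to $S^m$ if
\[
  |\partial_\xi^\alpha\partial_x^\beta p|\le
  C_{\alpha\beta}\,\kappa^{m-|\alpha|}\qquad\text{for all }\alpha,\beta .
\]
Note that $\lambda$ does not enter the weight $\kappa$. We write
$p(x,D)\in\Psi^m$ if there are $p_j\in S^{m-j}$, homogeneous of degree
$m-j$ under dilations of $(\xi,s,\lambda)$ by factors $t\ge1$, such
that $p-\sum_{j<N}p_j\in S^{m-N}$ for all $N$. We use the basic rules
of the calculus \cite[Ch.~18]{Hormander}, \cite[\S9]{Shubin}. Orders
add under composition, leading terms multiply, adjoints have the same
order, and operators of order $m$ are uniformly bounded from $\HH^q$ to
$\HH^{q-m}$. An identity between such operators holds on every $\HH^q$
once it holds on $\HH^\infty$. When no space is named, ``invertible''
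means having a two-sided pseudodifferential inverse.

The following is Beals's theorem on inverses \cite{Beals}, with
parameters. Its proof is included in the appendix.

\begin{lemma}\label{lem:inv}
Let $G\in\Psi^0$ have a uniformly bounded inverse on $\HH^r$, for one
$r$. Then $G^{-1}\in\Psi^0$.
\end{lemma}

\subsection{Formulation of the problem}

We seek a composition operator $\cL=(\cL^+\ \ \cL^-)$ and $2\times2$
operator matrices $\cS^\pm$ such that
\[
  \cA\cL=\cL\cV,\qquad \cV=\diag(\cS^+,\cS^-).
\]
The substitution $F=\cL W$ then produces the one-way operators
$\partial_3+\cS^\pm$.

\section{Properties of the system's matrix}\label{sec:A}

The symbols of $d_1$ and $d_2$ are $\iu v^T$ and $\iu u^T$, where
$v=(\xi_2,\xi_1)^T$ and $u=(\xi_1,-\xi_2)^T$. These two vectors are
orthogonal and have length $|\xi|$. Define Fourier multipliers
\begin{equation}\label{eq:T}
  T_1=\frac1{\sqrt{\rho\kappa}}\Big(\rho I+\frac{vv^T}{\rho+\kappa}\Big),
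  \qquad
  T_2=\frac1{\sqrt{\rho\kappa}}\Big(\rho I+\frac{uu^T}{\rho+\kappa}\Big),
\end{equation}
and $T=\diag(T_1,T_2)$. Because $|\xi|^2=\kappa^2-\rho^2$, the matrix
$T_1$ multiplies $v$ by $(\kappa/\rho)^{1/2}$ and $u$ by
$(\rho/\kappa)^{1/2}$, and $T_2$ does the opposite. Hence
\begin{equation}\label{eq:Tprop}
  T_2=T_1^{-1},\qquad T^*=T,\qquad TKT=K,\qquad
  \rho^{1/2}T^{\pm1}\in\Psi^{1/2}.
\end{equation}
The last statement holds because $\rho^{1/2}T_j$ is homogeneous of
degree $1/2$ in $(\xi,\rho)$ and smooth for $(\xi,\rho)\ne0$,
$\rho\ge0$.

\begin{prop}\label{prop:A}
Let $A=T\cA T^{-1}$. Then
\begin{enumerate}
\item $A\in\Psi^1$, and
\begin{equation}\label{eq:coer}
  \re\big(K(A-\lambda)f,f\big)\ge c\|f\|_{1/2}^2,\qquad f\in\HH^{1/2};
\end{equation}
\item $A-\lambda$ has an inverse $R(\lambda)$, with
$R(\lambda)\in\Psi^{-1}$ and $\lambda R(\lambda)\in\Psi^0$.
\end{enumerate}
\end{prop}

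\begin{cor}\label{cor:strip}
Let $\re s>0$. The operator $\cA$ in $L^2$, with domain $\HH^2$, is
closable. The strip $|\re\lambda|<c_*\re s$ lies in the resolvent set
of its closure, and the resolvent there is $T^{-1}R(\lambda)T$.
\end{cor}

\begin{proof}
A differential operator with smooth coefficients is closable. The
operator $T^{-1}R(\lambda)T$ inverts $\cA-\lambda$ on $\HH^\infty$, and
it is bounded on $L^2$ since its order is $\frac12-1+\frac12=0$. Thus
$\cA-\lambda$ is bounded from below and has dense range.
\end{proof}

\begin{remark}
In empty space with $s>0$, formula \eqref{eq:KAnew} below gives
$A=K\Lambda$. The splitting matrix is then $T^{-1}KT=KT^2$, so $T_1^2$
is the admittance of empty space. This explains the choice
\eqref{eq:T}.
\end{remark}

\subsection{Proof of Proposition \ref{prop:A}, part 1}

Put $X=\rho^{1/2}T^{-1}$ and $Y=\rho^{-1/2}d\,T^{-1}$. Since
$v^TT_2=(\rho/\kappa)^{1/2}v^T$ and $u^TT_1=(\rho/\kappa)^{1/2}u^T$, we
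have $Y=\Lambda^{-1/2}d$. Thus $X$ and $Y$ both belong to $\Psi^{1/2}$.
Moreover,
\begin{equation}\label{eq:XY}
  X^*X+Y^*Y=\Lambda .
\end{equation}
Indeed, the first diagonal block of the left-hand side multiplies $u$
by $\kappa+0$ and $v$ by $\rho^2/\kappa+|\xi|^2/\kappa=\kappa$. In the
second block $u$ and $v$ change places.

By \eqref{eq:Tprop}, $KA=T^{-1}K\cA T^{-1}$ and $K=\rho^{-1}X^*KX$. So
\eqref{eq:KA} gives
\begin{equation}\label{eq:KAnew}
  KA=\frac s\rho\,X^*m_0X+(X^*m_1Y-Y^*m_1^*X)+\frac\rho s\,Y^*m_2Y ,
\end{equation}
which shows that $A\in\Psi^1$. The middle term is skew-symmetric.
Therefore, by \eqref{eq:mK},
\begin{align*}
  \re\big(K(A-\lambda)f,f\big)
  &=\frac{\re s}{\rho}\big[(m_0Xf,Xf)+(m_2Yf,Yf)\big]
    -\frac{\re\lambda}{\rho}(KXf,Xf)\\
  &\ge\cos\theta\,\big[(1-\delta)(m_0Xf,Xf)+(m_2Yf,Yf)\big].
\end{align*}
By \eqref{eq:XY} this is at least $c\|f\|_{1/2}^2$. \qed

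\subsection{Proof of Proposition \ref{prop:A}, part 2}

By \eqref{eq:coer} and the Lax--Milgram lemma, $A-\lambda$ has a
uniformly bounded inverse $R(\lambda):\HH^{-1/2}\to\HH^{1/2}$. Hence
$R(\lambda)\Lambda$ and $\lambda R(\lambda)=R(\lambda)A-I$ are
uniformly bounded on $\HH^{1/2}$.

The estimate
$|\partial_\xi^\alpha(\kappa+|\lambda|)^{-1}|\le
C_\alpha\kappa^{-|\alpha|}(\kappa+|\lambda|)^{-1}$ shows that
$(\Lambda+|\lambda|)^{-1}\in\Psi^{-1}$ and
$\lambda(\Lambda+|\lambda|)^{-1}\in\Psi^0$. Consequently
\begin{equation}\label{eq:G}
  G:=(\Lambda+|\lambda|)^{-1}(A-\lambda)\in\Psi^0 .
\end{equation}
Its inverse $R(\lambda)(\Lambda+|\lambda|)$ is uniformly bounded on
$\HH^{1/2}$, so $G^{-1}\in\Psi^0$ by Lemma~\ref{lem:inv}. Both claims
follow from $R(\lambda)=G^{-1}(\Lambda+|\lambda|)^{-1}$. \qed

\section{The splitting matrix}\label{sec:B}

\subsection{Definition of the splitting matrix}

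For $\re s>0$ and a real number $a$ with $|a|<c_*\re s$, set
\begin{equation}\label{eq:B}
  \cB F=\lim_{n\to\infty}\frac1{\pi\iu}\int_{a-\iu n}^{a+\iu n}
  (\cA-\lambda)^{-1}F\dd\lambda .
\end{equation}

\begin{prop}\label{prop:B}
The splitting matrix has the following properties.
\begin{enumerate}
\item For $F\in\HH^q$, $q\in\RR$, the limit \eqref{eq:B} exists in
$\HH^{q-1}$ and does not depend on $a$. Moreover $\cB=T^{-1}BT$ with
$B\in\Psi^0$. In particular $\rho\cB\in\Psi^1$, and
$\cB:\HH^q\to\HH^{q-1}$ is bounded.
\item $\cA\cB=\cB\cA$ and $\cB^2=I$.
\item $\re(KBf,f)\ge c\|f\|_0^2$ for $f\in L^2$. The blocks $\cB_{21}$
and $\cB_{12}$ are invertible, with inverses in $\rho^{-1}\Psi^1$.
\item The columns
\begin{equation}\label{eq:L}
  \cL^\pm=\begin{pmatrix}\pm I+\cB_{11}\\ \cB_{21}\end{pmatrix}
\end{equation}
satisfy $\cB\cL^\pm=\pm\cL^\pm$. The matrix $\cL=(\cL^+\ \ \cL^-)$ is
invertible, and $\cL$ and $\cL^{-1}$ map $\HH^q$ boundedly to
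$\HH^{q-1}$. If an operator column $\cM\neq0$ satisfies
$\cB\cM=\gamma\cM$ with a scalar $\gamma$, then $\gamma=\pm1$ and
$\cM=\cL^\pm\cN$ for a unique $\cN$.
\end{enumerate}
\end{prop}

\begin{remark}
By part 1, the symbol of $\cB$ has an asymptotic expansion whose $j$th
term is homogeneous of degree $-j$ in $(\xi,s)$ and is
$O(\rho^{-1}\kappa^{1-j})$. In particular $\cB$ has order $0$ with
parameter in the sense of \cite{J}. Every $s$ with $\re s>0$ is
covered. The constants must depend on $\theta$, since the symbol in
empty space contains the factor $(s^2+|\xi|^2)^{-1/2}$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:B}, part 1}

Since $T^{\pm1}$ map $\HH^q$ to $\HH^{q-1/2}$, it is enough to show
that the corresponding integrals of $R(\lambda)$ converge strongly, on
every $\HH^q$, to an operator $B\in\Psi^0$. The resolvent $R(\lambda)$
is holomorphic in $\lambda$ and has norm $O(1/|\lambda|)$ on $\HH^q$.
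By Cauchy's theorem we may therefore take $a=0$. Let
\[
  M_\tau=R(\iu\tau)R(-\iu\tau)=(A^2+\tau^2)^{-1}.
\]
As $R(\iu\tau)+R(-\iu\tau)=2AM_\tau$, we have
\begin{equation}\label{eq:Bn}
  \frac1\pi\int_{-n}^nR(\iu\tau)\dd\tau=AJ_n,\qquad
  J_n=\frac2\pi\int_0^nM_\tau\dd\tau .
\end{equation}
By Proposition~\ref{prop:A}, part 2,
\[
  M_\tau(\Lambda^2+\tau^2)=R(\iu\tau)R(-\iu\tau)\Lambda^2
  +[\tau R(\iu\tau)][\tau R(-\iu\tau)]\in\Psi^0 .
\]
Call its symbol $g$. Then $M_\tau$ has the symbol
$g/(\kappa^2+\tau^2)$, and its norm on $\HH^q$ is
$O((\rho^2+\tau^2)^{-1})$. So $J_n$ converges in norm on each $\HH^q$,
to an operator $J$.

The symbol $g$ is continuous in $\tau$ by the resolvent identity. Its
homogeneous terms are pointwise limits of rescalings, so they are
measurable in $\tau$. Now
\[
  |\partial_\xi^\alpha(\kappa^2+\tau^2)^{-1}|\le
  \frac{C_\alpha\kappa^{-|\alpha|}}{\kappa^2+\tau^2},\qquad
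  \frac2\pi\int_0^\infty\frac{\mathrm d\tau}{\kappa^2+\tau^2}=\frac1\kappa .
\]
Thus the map $p\mapsto\int_0^np\,(\kappa^2+\tau^2)^{-1}\dd\tau$ takes
$S^m$ into $S^{m-1}$, with bounds independent of $n\le\infty$. For
$n=\infty$ it also lowers the degree of homogeneity by one. Applying it
to $g$, and to the terms and remainders in the expansion of $g$, we
find that $J\in\Psi^{-1}$ and that the symbols of the $J_n$ are bounded
in $S^{-1}$.

Hence $B:=AJ\in\Psi^0$. The operators $AJ_n$ are bounded on $\HH^q$
independently of $n$, and they converge to $B$ on the dense subspace
$\HH^{q+1}$. So they converge strongly on $\HH^q$. \qed

\subsection{Proof of Proposition \ref{prop:B}, part 2}

The operator $A$ commutes with each $M_\tau$, hence with $J$ and $B$.
The integral $J$ is Balakrishnan's formula for $(A^2)^{-1/2}$
\cite{Bala}, and we check directly that $A^2J^2=I$. Let
$f\in\HH^\infty$ and
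\[
  \phi(\tau)=\tau^2M_\tau f=f-M_\tau A^2f .
\]
This is a continuous $L^2$-valued function with $\phi(0)=0$ and
$\phi(\infty)=f$. We have
$(1-t^2)M_\tau M_{t\tau}A^2=M_\tau-t^2M_{t\tau}$. So for $t>0$,
$t\ne1$, Frullani's integral gives
\[
  \int_0^\infty\tau M_\tau M_{t\tau}A^2f\dd\tau
  =\frac1{1-t^2}\int_0^\infty\frac{\phi(\tau)-\phi(t\tau)}{\tau}\dd\tau
  =\frac{\ln t}{t^2-1}\,f .
\]
Substituting $\sigma=t\tau$ in an absolutely convergent double
integral, we obtain
\[
  B^2f=\frac4{\pi^2}\int_0^\infty\!\!\int_0^\infty M_\tau M_\sigma A^2f
  \dd\sigma\dd\tau
  =\frac4{\pi^2}\int_0^\infty\frac{\ln t}{t^2-1}\dd t\;f=f .
\]
Conjugation by $T$ gives the two identities for $\cB$. \qed

\subsection{Proof of Proposition \ref{prop:B}, part 3}

Let $f\in L^2$ and $f_\tau=R(\iu\tau)f$. With $G$ as in \eqref{eq:G}
and $\lambda=\iu\tau$, we have $(\Lambda+|\tau|)^{-1}f=Gf_\tau$. Since
$G$ is uniformly bounded on $\HH^{1/2}$, \eqref{eq:coer} gives
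\[
  \re(Kf_\tau,f)=\re\big(f_\tau,K(A-\iu\tau)f_\tau\big)
  \ge c\|f_\tau\|_{1/2}^2\ge c'\|(\Lambda+|\tau|)^{-1}f\|_{1/2}^2 .
\]
Integrate in $\tau$. By \eqref{eq:Bn}, Plancherel's theorem and
$\int_\RR\kappa(\kappa+|\tau|)^{-2}\dd\tau=2$,
\[
  \re(KBf,f)\ge\frac{2c'}{\pi}\|f\|_0^2 .
\]
The diagonal blocks of $KB$ are $B_{21}$ and $B_{12}$, so both are
uniformly coercive on $L^2$. By the Lax--Milgram lemma and
Lemma~\ref{lem:inv}, they have inverses in $\Psi^0$. Finally,
$\cB_{21}=T_1B_{21}T_1$ and $\cB_{12}=T_2B_{12}T_2$. \qed

\subsection{Proof of Proposition \ref{prop:B}, part 4}

Let $L^\pm$ be the first block column of $B\pm I$. Since $B^2=I$, we
have $BL^\pm=\pm L^\pm$. By part 3, the matrix
\[
  L=(L^+\ \ L^-)=\begin{pmatrix}I&B_{11}\\0&B_{21}\end{pmatrix}
  \begin{pmatrix}I&-I\\I&I\end{pmatrix}
\]
has an inverse in $\Psi^0$. The columns \eqref{eq:L} are
$\cL^\pm=T^{-1}L^\pm T_1$. Hence $\cL$ is invertible, $\rho\cL$ and
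$\rho\cL^{-1}$ belong to $\Psi^1$, and
\begin{equation}\label{eq:diag}
  L^{-1}BL=\cL^{-1}\cB\cL=\diag(I,-I).
\end{equation}
If $\cB\cM=\gamma\cM$ and $\cM\neq0$, then \eqref{eq:diag} shows that
$\gamma=\pm1$ and that the block of $\cL^{-1}\cM$ belonging to the
opposite sign vanishes. The other block is $\cN$. \qed

\section{Directional decomposition}\label{sec:dec}

\begin{prop}\label{prop:dec}
Let $\re s>0$, and let the columns of $\cL$ be the generalized
eigenvectors \eqref{eq:L} of the splitting matrix. Then
\[
  \cA\cL=\cL\cV,\qquad \cV=\diag(\cS^+,\cS^-),
\]
where
\begin{equation}\label{eq:S}
  \cS^\pm=\cB_{21}^{-1}\big(\cA_{21}(\pm I+\cB_{11})+\cA_{22}\cB_{21}\big)
\end{equation}
maps $\HH^q$ boundedly to $\HH^{q-2}$ for every $q$. In particular
$\cS^\pm:\HH^3\to\HH^1$, and $\cA\cL=\cL\cV$ holds as an identity of
bounded operators $\HH^3\to L^2$. If $\cN$ is a $2\times2$ operator
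matrix that is bounded and invertible on $\HH^1$ and on $\HH^3$, the
last statement also holds for $\cL^\pm\cN$ and $\cN^{-1}\cS^\pm\cN$.
\end{prop}

\begin{cor}
The impedance mappings $\cZ^\pm=(\pm I+\cB_{11})\cB_{21}^{-1}$ are
invertible, map $\HH^q$ to $\HH^{q-1}$, and solve the Riccati equation
\[
  \cZ\cA_{21}\cZ+\cZ\cA_{22}-\cA_{11}\cZ-\cA_{12}=0 .
\]
\end{cor}

\begin{proof}
We have $\cZ^\pm=T_2(\pm I+B_{11})B_{21}^{-1}T_2$, which gives the
mapping property. The commuting operators $I\pm B_{11}$ are invertible
because their product is $B_{12}B_{21}$. Multiply
$\cA\cL^\pm=\cL^\pm\cS^\pm$ on the right by $\cB_{21}^{-1}$. The second
row gives $\cB_{21}\cS^\pm\cB_{21}^{-1}=\cA_{21}\cZ^\pm+\cA_{22}$, and
the first row is then the Riccati equation.
\end{proof}

\begin{remark}
The statement of Proposition 3 in the arXiv version of \cite{J} has
$\pm I-\cB_{11}$ in \eqref{eq:S}. The sign found here is the one that
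appears in its proof.
\end{remark}

\subsection{Proof of Proposition \ref{prop:dec}}

The operator $L^{-1}AL\in\Psi^1$ commutes with $L^{-1}BL=\diag(I,-I)$.
It is therefore block diagonal, say $L^{-1}AL=\diag(S^+,S^-)$. Put
$\cS^\pm=T_1^{-1}S^\pm T_1$. Then $\rho\cS^\pm\in\Psi^2$, and
\[
  \cA\cL^\pm=T^{-1}AL^\pm T_1=T^{-1}L^\pm S^\pm T_1=\cL^\pm\cS^\pm .
\]
The second row of this identity is \eqref{eq:S}. Since $\cL$ loses at
most one derivative, and $\cA$ and $\cV$ at most two, both sides map
$\HH^3$ boundedly to $L^2$. Multiplication on the right by $\cN$ gives
the statement on normalizations. \qed

\section{Discussion of the result}

The medium enters the proof only through the form \eqref{eq:KA} of the
system's matrix. The cancellations that \cite{J} follows through the
parametrix are replaced by the single identity
$d\,T^{-1}=\rho^{1/2}\Lambda^{-1/2}d$. The loss of one derivative in
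$\cB$ and $\cL$ is explained as half a derivative from $T$ and half
from $T^{-1}$.

The proof also gives somewhat more than was asked. The block
$\cB_{21}$ is onto as well as one-to-one, and $\cL$ is invertible, so
every field has exactly one decomposition. The constituents have the
expected directions. If $F=\cL^\pm W$ with $W\in\HH^\infty$, then by
\eqref{eq:Tprop} and Proposition~\ref{prop:B}, part 3,
\[
  \pm2\re\int(E\times\bar H)_3\dd x=\re(KBTF,TF)\ge c\|TF\|_0^2 .
\]
Thus the two constituents carry power in opposite vertical directions,
in every medium considered.

\appendix
\section{Proof of Lemma \ref{lem:inv}}

We follow the argument of \cite{Beals}. For an operator $P$ on $L^2$,
let $P_{\alpha\beta}=\ad_x^\alpha\ad_\partial^\beta P$ denote its
iterated commutators with $x_1,x_2,\partial_1,\partial_2$. If
$P=p(x,D)$, then $P_{\alpha\beta}$ has the symbol
$\iu^{|\alpha|}\partial_\xi^\alpha\partial_x^\beta p$. We use the
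following criterion \cite{Beals}, \cite[\S8.1]{Zworski}.
\begin{quote}
If all $P_{\alpha\beta}$ are bounded on $L^2$, then $P=p(x,D)$ with $p$
smooth, and each $\sup|\partial_\xi^\alpha\partial_x^\beta p|$ is at
most a fixed multiple of the sum of finitely many of their norms.
\end{quote}

\paragraph{Symbol estimates.}
After conjugation by $\Lambda^r$ we may assume $r=0$. Let $g$ be the
symbol of $G$, and let $P=G^{-1}$. The conjugates of $G$ by
translations and modulations have the symbols $g(x+y,\xi+\eta)$, so
they depend smoothly on $(y,\eta)$ in the operator norm of $L^2$. The
same is then true of their inverses. Differentiating at $(y,\eta)=0$,
we find that $P_{\alpha\beta}$ is a finite sum of products
\begin{equation}\label{eq:prod}
  \pm P\,G_{\alpha^1\beta^1}\,P\cdots G_{\alpha^k\beta^k}\,P,\qquad
  \alpha^1+\dots+\alpha^k=\alpha .
\end{equation}
In particular each $P_{0\beta}$ is uniformly bounded on $L^2$. By the
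Leibniz rule, $P$ is uniformly bounded on $\HH^l$ for every integer
$l\ge0$. The same argument for $G^*$, and duality, extend this to
$l<0$.

Since $G_{\alpha\beta}\in\Psi^{-|\alpha|}$, it follows from
\eqref{eq:prod} that $P_{\alpha\beta}$ is uniformly bounded from
$\HH^{-|\alpha|}$ to $L^2$. Hence each iterated commutator of
$P_{\alpha0}\Lambda^{|\alpha|}$ is uniformly bounded on $L^2$. By the
criterion, $P=p(x,D)$, and each derivative of
$\kappa^{|\alpha|}\partial_\xi^\alpha p$ is uniformly bounded. Thus
$p\in S^0$.

\paragraph{The expansion.}
Let $g_0$ be the leading term of $g$. From $PG=I$ we get
$pg_0=I+O(\kappa^{-1})$, so $g_0$ has a bounded inverse for large
$\kappa$. By homogeneity it has one everywhere. Hence
$Q=g_0^{-1}(x,D)\in\Psi^0$ and $U=I-GQ\in\Psi^{-1}$. For every $N$,
\[
  P=Q(I+U+\dots+U^{N-1})+PU^N ,
\]
and the last term has its symbol in $S^{-N}$. Therefore $P\in\Psi^0$.
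\qed

\begin{thebibliography}{99}

\bibitem{Bala} A.~V. Balakrishnan, Fractional powers of closed
operators and the semigroups generated by them, \emph{Pacific J. Math.}
10 (1960), 419--437.

\bibitem{Beals} R.~Beals, Characterization of pseudodifferential
operators and applications, \emph{Duke Math. J.} 44 (1977), 45--57;
correction, 46 (1979), 215.

\bibitem{Cessenat} M.~Cessenat, \emph{Mathematical Methods in
Electromagnetism}, World Scientific, 1996.

\bibitem{deHon} B.~P. de Hon, Ph.D. thesis, Delft University of
Technology, 1996.

\bibitem{deHoop} M.~V. de Hoop, Generalization of the Bremmer coupling
series, \emph{J. Math. Phys.} 37 (1996), 3246--3282.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear
Partial Differential Operators III}, Springer, 1985.

\bibitem{J} B.~L.~G. Jonsson, Wave splitting of Maxwell's equations
with anisotropic heterogeneous constitutive relations,
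arXiv:0809.0789 (2008).

\bibitem{JdH} B.~L.~G. Jonsson and M.~V. de Hoop, Wave field
decomposition in anisotropic fluids: a spectral theory approach,
\emph{Acta Appl. Math.} 67 (2001), 117--171.

\bibitem{LRR} H.~Langer, A.~C.~M. Ran and B.~A. van de Rotten,
Invariant subspaces of infinite dimensional Hamiltonians and solutions
of the corresponding Riccati equations, \emph{Oper. Theory Adv. Appl.}
130 (2002), 235--254.

\bibitem{LT} H.~Langer and C.~Tretter, Diagonalization of certain block
operator matrices and applications to Dirac operators, \emph{Oper.
Theory Adv. Appl.} 122 (2001), 331--358.

\bibitem{NR} M.~Nursultanov and A.~Ros\'en, Evolution of time-harmonic
electromagnetic and acoustic waves along waveguides, arXiv:1706.08122
(2017).

\bibitem{Roberts} J.~D. Roberts, Linear model reduction and solution of
the algebraic Riccati equation by use of the sign function,
\emph{Internat. J. Control} 32 (1980), 677--687.

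\bibitem{Shubin} M.~A. Shubin, \emph{Pseudodifferential Operators and
Spectral Theory}, Springer, 1987.

\bibitem{TW} C.~Tretter and C.~Wyss, Dichotomous Hamiltonians with
unbounded entries and solutions of Riccati equations, arXiv:1304.5921
(2013).

\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis}, American
Mathematical Society, 2012.

\end{thebibliography}

\end{document}
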